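\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Cc}{\mathbb{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Sums of $k$th powers in two variables]{A short proof of the Bodin--Car theorem on sums of $k$th powers of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bodin and Car, which writes a polynomial $P(x,y)$ of large degree over a suitable field as $Q_1^k+\cdots+Q_s^k$ with $\deg Q_i^k\le \deg P+k^3$ and $s$ logarithmic in $\deg P$. The proof consists of one identity and one grouping of the monomials of $P$. It works in every degree and gives $\deg Q_i^k<\deg P+2k(k-1)$ with $s$ bounded independently of $\deg P$, which answers a question of these authors.
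\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $k\ge 2$. Throughout, $F$ is a field with more than $k$ elements, in which $k$ is invertible, and in which every element is a sum of $w=w_F(k)$ $k$th powers. Waring's problem for a polynomial $P$ over $F$ asks for a representation
$$P=Q_1^k+\cdots+Q_s^k$$
with few terms and with polynomials $Q_i$ of small degree. The representation is called \emph{strict} when $\deg Q_i^k<\deg P+k$ for all $i$.

\medskip

For strict representations in one variable we refer to Gallardo and Vaserstein \cite{GaVa}. In two variables, Bodin and Car \cite[Theorem 8]{BoCa} showed that every $P\in F[x,y]$ of degree $d\ge 2k^4$ has a representation with
\begin{equation}
\label{eq:bc}
\tag{\dag}
\deg Q_i^k\le d+k^3,\qquad
s\le 2k^3\ln\Big(\frac dk+1\Big)\ln(2k)+7k^4\ln(k)\,w^2,
\end{equation}
and they asked whether the dependence of $s$ on $d$ can be removed. Their proof lowers the degree by two nested iterations of an approximate $k$th root, and treats the monomials left over with a one-variable theorem of \cite{GaVa}.

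More is known over $\Cc$. A general ternary form of degree $ke$ is a sum of $k^2$ $k$th powers of forms of degree $e$, by Fr\"oberg, Ottaviani and Shapiro \cite{FOS}. It follows from \cite{BlTe} that $2k^2$ powers suffice for every form, and Brosch and Shapiro \cite{BrSh} have recently lowered this to $k^2$. These proofs use geometry over $\Cc$ and do not give (\ref{eq:bc}) over other fields, such as finite ones.

\medskip

Our aim is a direct proof of (\ref{eq:bc}) for every field $F$ as above. In Section~\ref{sec:vandermonde} we write a product $A^{k-1}B$ as a sum of $kw$ $k$th powers. In Section~\ref{sec:newton} we split $P$ into $k(2k-1)$ such products, with $A$ and $B$ of degree at most about $d/k$. The theorem follows in Section~\ref{sec:sum}. No approximate root, iteration or outside result is needed.

Both ingredients have antecedents. For $A=1$ the identity of Section~\ref{sec:vandermonde} is the one in \cite[Proposition 3]{BoCa}, which follows \cite{GaVa}. Over $\Cc$, single monomials are decomposed by factoring them as $A^{k-1}B$ in \cite{CaOn} and \cite[Proposition B.1]{LORS}, and sums $\sum A_i^{k-1}B_i$ describe the tangent spaces used in \cite{FOS}. The covering of the Newton polygon in Section~\ref{sec:newton} is that of \cite[Proposition 6]{BoCa}. There the monomial at the corner of each piece is made a $k$th power and factored out, which doubles the degree. What we add is the choice to make it a $(k-1)$th power, so that it enters the identity at no cost in degree.

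The table compares the bounds. Its last column gives the pair of bounds for $d=200$, $k=3$, $w=1$; the first three pairs are taken from \cite{BoCa}, where $812$ comes from a sharper form of (\ref{eq:bc}).

\renewcommand{\arraystretch}{1.3}
\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & $\deg Q_i^k$ & $s$ & example\\
\hline \cite[Proposition 5]{BoCa} & $d+2(k-1)^2$ & $\frac12k(d+1)(d+2)w$ & $(208,\,60903)$\\
\hline \cite[Proposition 6]{BoCa} & $2d+4k^2$ & $k^2(2k-1)w$ & $(436,\,45)$\\
\hline \cite[Theorem 8]{BoCa} & $d+k^3$ & see (\ref{eq:bc}) & $(227,\,812)$\\
\hline Theorem \ref{th:sum} below & $d+2k(k-1)-1$ & $k^2(2k-1)w$ & $(211,\,45)$\\
\hline
\end{tabular}
\end{center}

\section{A Vandermonde identity}
\label{sec:vandermonde}

\begin{lemma}
\label{lem:identity}
If $A$ and $B$ are polynomials over $F$ of degree at most $e$, then $A^{k-1}B$ is a sum of $kw$ $k$th powers of polynomials of degree at most $e$.
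\end{lemma}

\begin{proof}
Pick distinct $\alpha_1,\ldots,\alpha_k\in F$. Their Vandermonde matrix is invertible, so there are $c_1,\ldots,c_k\in F$ with
$$\sum_{i=1}^k c_i\alpha_i^j=0\quad(0\le j\le k-2),\qquad \sum_{i=1}^k c_i\alpha_i^{k-1}=1.$$
Put $\sigma=\sum_i c_i\alpha_i^k$ and $C=(B-\sigma A)/k$. By the binomial formula,
$$\sum_{i=1}^k c_i\,(C+\alpha_iA)^k=kA^{k-1}C+\sigma A^k=A^{k-1}B.$$
Each $C+\alpha_iA$ has degree at most $e$, and each $c_i$ is a sum of $w$ $k$th powers in $F$.
\end{proof}

\section{Covering the Newton polygon}
\label{sec:newton}

\begin{lemma}
\label{lem:cover}
Let $m\ge0$ be an integer and $e=2(k-1)m$. Every $P\in F[x,y]$ of degree at most $ke$ can be written
$$P=\sum_{\substack{a,b\ge0\\ a+b\le 2k-2}}\big(x^{am}y^{bm}\big)^{k-1}B_{a,b},
\qquad B_{a,b}\in F[x,y],\quad \deg B_{a,b}\le e.$$
\end{lemma}

In terms of exponents, the triangle of side $ke$ is covered by triangles of side $e$ whose corners lie on a grid of step $h=e/2$. The picture shows the corners and two of the small triangles for $k=3$.

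\begin{center}
\begin{tikzpicture}[scale=0.55]
\filldraw[fill=gray!25] (1,1)--(3,1)--(1,3)--cycle;
\filldraw[fill=gray!25] (4,0)--(6,0)--(4,2)--cycle;
\draw[thick] (0,0)--(6,0)--(0,6)--cycle;
\foreach \a/\b in {0/0,0/1,0/2,0/3,0/4,1/0,1/1,1/2,1/3,2/0,2/1,2/2,3/0,3/1,4/0}
  \fill (\a,\b) circle (3pt);
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$h$};
\node[below] at (6,0) {$ke$};
\node[left] at (0,6) {$ke$};
\end{tikzpicture}
\end{center}

\begin{proof}
Put $h=(k-1)m$, so that $e=2h$ and $(x^{am}y^{bm})^{k-1}=x^{ah}y^{bh}$. By linearity we may take $P=x^iy^j$ with $i+j\le 2kh$. Among the pairs of integers $a,b\ge0$ such that
$$ah\le i,\qquad bh\le j,\qquad a+b\le 2k-2,$$
choose one with $a+b$ maximal. We must check that the quotient $x^{i-ah}y^{j-bh}$ has degree at most $2h$. If $a+b=2k-2$, its degree is at most $2kh-(2k-2)h=2h$. If $a+b<2k-2$, maximality forces $i-ah<h$ and $j-bh<h$, and its degree is less than $2h$.
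\end{proof}

\section{Sums of $k$th powers of low degree}
\label{sec:sum}

\begin{theorem}
\label{th:sum}
Let $k\ge2$, and let $F$ be a field with more than $k$ elements, in which $k$ is invertible and every element is a sum of $w$ $k$th powers. Let $P\in F[x,y]$ have degree $d\ge0$, and let $D$ be the least multiple of $2k(k-1)$ with $D\ge d$. Then $P=Q_1^k+\cdots+Q_s^k$ for some $Q_i\in F[x,y]$ with
$$\deg Q_i^k\le D<d+2k(k-1),\qquad s\le k^2(2k-1)\,w.$$
In particular, the bounds \textup{(\ref{eq:bc})} hold.
\end{theorem}

\begin{proof}
Write $D=ke$ with $e=2(k-1)m$. There are $k(2k-1)$ pairs $(a,b)$ in Lemma~\ref{lem:cover}, and for each of them $\deg(x^{am}y^{bm})\le(2k-2)m=e$. Thus $P$ is a sum of $k(2k-1)$ products $A^{k-1}B$ with $\deg A\le e$ and $\deg B\le e$. Applying Lemma~\ref{lem:identity} to each product gives the representation.

Since $k\ge2$ and $w\ge1$, we have $2k(k-1)\le k^3$ and $k^2(2k-1)w\le k^4w\le 7k^4\ln(k)\,w^2$. This gives (\ref{eq:bc}).
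\end{proof}

The proof of the Bodin--Car theorem is now complete. We end with two by-products. The first is that, for large $d$, three times as many terms give a strict representation.

\begin{corollary}
\label{cor:strict}
If moreover $d\ge 6k^2$, then $P=Q_1^k+\cdots+Q_s^k$ with $\deg Q_i^k<d+k$ and $s\le 3k^2(2k-1)w$.
\end{corollary}

\begin{proof}
Write $\lceil d/k\rceil=e+r$, where $2(k-1)$ divides $e$ and $0\le r<2(k-1)$. As $e+r\ge 6k>3r$, we have $e>2r$. A monomial divisible by neither $x^{kr}$ nor $y^{kr}$ has degree less than $2kr<ke$. Since $d\le ke+kr$, it follows that
$$P=P_0+(x^r)^kP_1+(y^r)^kP_2\qquad\text{with }\deg P_j\le ke.$$
Now $ke$ is a multiple of $2k(k-1)$, so by Theorem~\ref{th:sum} each $P_j$ is a sum of at most $k^2(2k-1)w$ $k$th powers, each of degree at most $ke$. The resulting terms for $P$ have degree at most $k(e+r)<d+k$.
\end{proof}

\begin{remark*}
The proof of Theorem~\ref{th:sum} also works in $n$ variables. Take $h=(k-1)m$ and $e=nh$, and use the $\binom{nk}{n}$ monomials $A=x_1^{a_1m}\cdots x_n^{a_nm}$ with $a_1+\cdots+a_n\le n(k-1)$, all of degree at most $e$. In the proof of Lemma~\ref{lem:cover}, the quotient either has degree at most $knh-n(k-1)h=e$, or has all its $n$ exponents less than $h$. Hence a polynomial of degree $d$ in $F[x_1,\ldots,x_n]$ is a sum of at most $k\binom{nk}{n}w$ terms $Q_i^k$ with $\deg Q_i^k<d+nk(k-1)$.
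\end{remark*}

\textbf{Question.} Over $\Cc$, $k^2$ terms suffice in two variables \cite{BrSh}. Does Theorem~\ref{th:sum} remain true for every $F$ with $s\le c\,k^2w$, for an absolute constant $c$?

\end{document}
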